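\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}

\DeclareMathOperator{\Strat}{Strat}
\DeclareMathOperator{\Vectf}{Vectf}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\spc}{\mathrm{special}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ls}[1]{(\!(#1)\!)}
\newcommand{\ps}[1]{[\![#1]\!]}
\renewcommand{\subset}{\subseteq}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{maincorollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem*{convention}{Convention}
\setlist[enumerate]{label=\alph*),ref=\alph*)}

\title[Local-to-global extensions via linear forms]{Local-to-global extensions
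of stratified bundles via linear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{Kindler}, Kindler proves that over an algebraically closed field $k$
of positive characteristic, iterated differential modules on $k\ls{t}$ are
equivalent to special stratified bundles on
$\mathbb{P}^1_k\setminus\{0,\infty\}$. His proof uses derived inverse limits
of nonabelian groups.

We give a short, self-contained proof by linear algebra. The global bundle is
cut out of the local module by linear forms which are eigenvectors of the
Euler operators, and a basis for it is found by Gaussian elimination. This
yields a formula for the quasi-inverse, and shows that the equivalence holds
over every field of positive characteristic.
\end{abstract}

\maketitle

A theorem of Katz \cite{KatzCalc} says that every differential module on
$\C\ls{t}$ extends, functorially, to a flat connection on
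$\mathbb{P}^1_{\C}\setminus\{0,\infty\}$ of a particular kind, called special.
Kindler \cite[Thm.~1]{Kindler} established the analogue for
$\mathscr{D}$-modules in positive characteristic. The purpose of this article
is to give an elementary proof of Kindler's theorem.

Let $k$ be a field of characteristic $p>0$, and let $\G_m$ be the spectrum of
$k[t^{\pm1}]$. A \emph{stratified bundle} on $\G_m$ is an $\cO$-coherent module
over the full ring of differential operators. This ring has a
$k[t^{\pm1}]$-basis consisting of the \emph{Euler operators} $\delta^{(n)}$,
$n\geq0$, where
\[\delta^{(n)}\Bigl(\sum_i g_it^i\Bigr)=\sum_i\binom{i}{n}g_it^i.\]
The same formula defines operators on $k\ls{t}$. A finite dimensional
$k\ls{t}$-vector space with a compatible action of the algebra they generate is
an \emph{iterated differential module}, or a stratified bundle on $k\ls{t}$. We
denote the two categories by $\Strat(\G_m)$ and $\Strat(k\ls{t})$.

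Following \cite{Kindler}, let $\Strat^{\spc,\infty}(\G_m)$ be the full
subcategory of those stratified bundles on $\G_m$ which are regular singular at
$\infty$ and are successive extensions of objects of rank $1$ (Definition
\ref{defn:special}). Using $0$ in place of $\infty$ gives
$\Strat^{\spc,0}(\G_m)$.

\begin{convention}
Throughout, $R:=k[t^{\pm1}]\subset K:=k\ls{t}$. We identify a bundle $E$ on
$\G_m$ with its module of global sections, and regard it as a subset of
$E_K:=E\otimes_RK$. The coefficient of $t^i$ in $g\in K$ is $g_i$. Linear forms
are never required to be continuous.
\end{convention}

A \emph{weight form} on $M\in\Strat(K)$ is a $k$-linear map $\ell:M\to k$ such
that, for some $\alpha\in\Z_p$, one has
$\ell\circ\delta^{(n)}=\binom{\alpha}{n}\ell$ for all $n$. Put
\[M^\flat:=\{m\in M\mid \text{for each weight form $\ell$, }
\ell(t^{-i}m)=0\text{ for }i\gg0\}.\]
The bound on $i$ may depend on $\ell$ and $m$. We prove Kindler's theorem in
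the following form.

\begin{theorem}\label{thm:main}
The restriction functor
\[\Strat^{\spc,\infty}(\G_m)\longrightarrow\Strat(k\ls{t}),\qquad
E\mapsto E_K,\]
is an equivalence, with quasi-inverse $M\mapsto M^\flat$.

Moreover, if $k$ is algebraically closed, a finite \'etale covering
$f:Y\to\G_m$ is special in the sense of \cite{KatzLG} if and only if
$f_*\cO_Y$ lies in $\Strat^{\spc,0}(\G_m)$.
\end{theorem}

The formula for the quasi-inverse and the arbitrary base field are the two
additions to the statement in \cite{Kindler}. As in \cite{KatzCalc} and
\cite{Kindler}, one obtains a fiber functor, which is now explicit.

\begin{maincorollary}\label{cor:fiber}
The assignment $M\mapsto M^\flat/(t-1)M^\flat$ is an exact $\otimes$-functor
from $\Strat(k\ls{t})$ to the category $\Vectf_k$ of finite dimensional
$k$-vector spaces.
\end{maincorollary}

The last part of Theorem \ref{thm:main} means that, after the substitution
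$t\mapsto t^{-1}$, the equivalence extends the one found by Katz and Gabber
\cite{KatzLG} between special coverings of $\G_m$ and finite \'etale coverings
of the punctured disc at $\infty$.

The only earlier proof of the equivalence known to us is the one in
\cite{Kindler}. There, filtered stratified bundles are classified by pointed
sets $R^1\varprojlim$ of groups of triangular matrices. Twisting, a snake lemma
for pointed sets and a double induction reduce essential surjectivity to rank
$2$, which is settled by a normal form for cocycles and a triviality criterion
over each of $k[t^{\pm1}]$, $k\ls{t}$ and $k\ls{t^{-1}}$. Two structure
theorems on $k\ls{t}$ are quoted: every object is a successive extension of
objects of rank $1$ (\cite[Prop.~6.3]{MvdP}), and every regular singular object
is a direct sum of such objects (\cite[Thm.~3.3]{Gieseker}).

The proof below classifies no extensions and treats all ranks at once. We prove
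the first structure theorem and do not need the second. The main point is that
weight forms always extend from a submodule to the whole module. Thus the
constant coefficients on the graded pieces of $M$ give weight forms
$\ell_1,\ldots,\ell_r$ on $M$, and the equations $\ell_j(t^{-i}m)=0$, $i>0$,
define the required lattice at $\infty$.

Several ingredients are known. The description of Euler operators as functions
on $\Z_p$ can be found in Bitoun's work \cite[\S1.1]{Bitoun}. The extension
property is a case of Kaplansky's theorem that simple modules over a
commutative von Neumann regular ring are injective (see \cite{RZ}). Comparing
the eigenvalues $\binom{\alpha+i}{n}$, and discarding the power series part of
an off-diagonal entry, are steps which appear in another form in
\cite[Sec.~4]{Kindler}. What we believe to be new is the use of discontinuous
weight forms to construct and to characterize the global bundle.

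The article is organized as follows. Section \ref{sec:functions} proves the
extension property, and Section \ref{sec:weights} applies it to stratified
bundles. Section \ref{sec:special} recalls the definition of special bundles
and proves the statement about coverings, which is not used afterwards. The
equivalence is proved in Section \ref{sec:proof}. In Section
\ref{sec:applications} we deduce Corollary \ref{cor:fiber} and a
characterization of special bundles by weight forms.

\section{Locally constant functions on $\Z_p$}\label{sec:functions}

Let $A$ be the $k$-algebra of locally constant functions $a=a(x)$ from $\Z_p$
to $k$. For $\alpha\in\Z_p$ and $n\geq0$, let $\pi_{\alpha,n}\in A$ be the
characteristic function of $\alpha+p^n\Z_p$.

\begin{definition}
Let $V$ be an $A$-module and $\alpha\in\Z_p$. An element $v\in V$ is a
\emph{weight vector} of weight $\alpha$ if $av=a(\alpha)v$ for all $a\in A$. A
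$k$-linear map $\ell:V\to k$ is a \emph{weight form} of weight $\alpha$ if
$\ell(av)=a(\alpha)\ell(v)$ for all $a\in A$ and $v\in V$.
\end{definition}

Each $a\in A$ satisfies $a\pi_{\alpha,n}=a(\alpha)\pi_{\alpha,n}$ for $n\gg0$.
Hence $v$ has weight $\alpha$ as soon as $v\in\pi_{\alpha,n}V$ for all $n$.
Note also that the kernel of a weight form is an $A$-submodule.

\begin{lemma}\label{lemma:extension}
If $W\subset V$ are $A$-modules, then every form of weight $\alpha$ on $W$
extends to a form of weight $\alpha$ on $V$.
\end{lemma}

\begin{proof}
Let $\mathfrak{m}\subset A$ be the ideal of functions vanishing at $\alpha$.
The forms of weight $\alpha$ on $V$ are the $k$-linear forms on
$V/\mathfrak{m}V$, so it is enough to show that
$W/\mathfrak{m}W\to V/\mathfrak{m}V$ is injective. Let $w\in W$ be a finite sum
$\sum a_iv_i$ with $a_i\in\mathfrak{m}$ and $v_i\in V$. For large $n$ all
$\pi_{\alpha,n}a_i$ vanish, and so $w=(1-\pi_{\alpha,n})w\in\mathfrak{m}W$.
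\end{proof}

\section{Stratified bundles and weights}\label{sec:weights}

Let $q=p^n$. By Lucas' theorem, the $k$-valued functions $\binom{x}{j}$ with
$0\leq j<q$ have period $q$. Their values at $0,\ldots,q-1$ form a
unitriangular matrix, so they are a basis of the functions in $A$ of period
$q$. Therefore the faithful action $a(g)=\sum_ia(i)g_it^i$ on $K$ identifies
$A$ with $k[\delta^{(j)}\mid j\geq0]$, and $\binom{x}{j}$ with $\delta^{(j)}$.

In these terms, a stratified bundle on $\G_m$ (resp.\ on $K$) is a finitely
generated module $M$ over $R$ (resp.\ $K$), with an action of the $k$-algebra
$A$ satisfying the Leibniz rule
\[\delta^{(j)}(gm)=\sum_{\mu+\nu=j}\delta^{(\mu)}(g)\,\delta^{(\nu)}(m).\]
Morphisms are the maps which are linear over both rings. Vandermonde's identity
gives the following formulas for $a=\binom{x}{j}$, and hence for all $a\in A$:
\begin{align}
a(x)\,t^im&=t^i\,a(x+i)\,m&&\text{for $i\in\Z$ and $m\in M$},
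\label{eq:shift}\\
a(ge)&=\Bigl(\sum_ia(\alpha+i)g_it^i\Bigr)e
&&\text{for $e\in M$ of weight $\alpha$}.\label{eq:line}
\end{align}
By \eqref{eq:shift}, if $N\subset M$ is $A$-stable then so is $t^iN$, and if
$\ell$ is a form of weight $\alpha$ then $m\mapsto\ell(t^{-i}m)$ is a form of
weight $\alpha+i$. As the $\pi_{i,n}$, $0\leq i<q$, are orthogonal idempotents
with sum $1$, we also get
\begin{equation}\label{eq:descent}
t^i\pi_{0,n}M=\pi_{i,n}M\quad(i\in\Z),\qquad
M=\bigoplus_{i=0}^{q-1}t^i\pi_{0,n}M.
\end{equation}
The operators $\delta^{(1)},\ldots,\delta^{(q-1)}$ kill $k\ls{t^q}$. So, by the
Leibniz rule, $\pi_{\alpha,n}$ is linear over $k[t^{\pm q}]$ (resp.\
$k\ls{t^q}$), and the summands in \eqref{eq:descent} are isomorphic modules
over that ring. This is the usual Frobenius descent, compare
\cite[Thm.~1.3]{Gieseker}.

In particular, the $k$-dimension of the torsion submodule of an object of
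$\Strat(\G_m)$ is divisible by every $q$. This recovers the standard fact that
these objects are free $R$-modules.

The next proposition is due to Matzat and van der Put
\cite[Prop.~6.3 and \S4.2]{MvdP}. We include a proof by compactness, for which
we claim no originality.

\begin{proposition}\label{prop:vectors}\leavevmode
\begin{enumerate}
\item\label{item:local} Every nonzero $M\in\Strat(K)$ contains a nonzero weight
vector.
\item\label{item:global} If $E=Re\in\Strat(\G_m)$ has rank $1$, then $e$ is a
weight vector.
\end{enumerate}
\end{proposition}

\begin{proof}
\ref{item:local} Let $\Lambda$ be the $k\ps{t}$-span of any basis of $M$, and
put $\Lambda_{\alpha,n}:=\Lambda\cap\pi_{\alpha,n}M$. These spaces decrease
with $n$. They are $t$-adically closed, because $\pi_{\alpha,n}M$ is a subspace
of the finite dimensional vector space $M$ over the complete field
$k\ls{t^{p^n}}$. The sets
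\[S_n:=\{\alpha\in\Z_p\mid\Lambda_{\alpha,n}\not\subset t\Lambda\}\]
are unions of residue classes modulo $p^n$, and also decrease. They are not
empty: if $0\neq m\in\pi_{0,n}M$ and $i$ is the integer with
$t^im\in\Lambda\setminus t\Lambda$, then $i\in S_n$ by \eqref{eq:descent}. As
$\Z_p$ is compact, there is an $\alpha$ lying in all $S_n$.

For fixed $j\geq1$, the images of the $\Lambda_{\alpha,n}$ in the finite
dimensional $k$-vector space $\Lambda/t^j\Lambda$ stabilize, say to $W_j$. Then
$W_1\neq0$ and the maps $W_{j+1}\to W_j$ are surjective, so there is a nonzero
$e\in\varprojlim_jW_j\subset\Lambda$. For every $n$ we have
$e\in\bigcap_j(\Lambda_{\alpha,n}+t^j\Lambda)=\Lambda_{\alpha,n}$. Thus $e$ has
weight $\alpha$.

\ref{item:global} By \eqref{eq:descent}, $\pi_{0,n}E$ is free of rank $1$ over
the principal ideal domain $k[t^{\pm p^n}]$, and a generator of it generates
$E$ over $R$. The units of $R$ are monomials, so $e\in\pi_{i,n}E$ for some
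$i\in\Z$. Hence the closed sets $\{\alpha\mid e\in\pi_{\alpha,n}E\}$ are
nonempty. They decrease with $n$, so they have a common point.
\end{proof}

\begin{definition}
A basis $e_1,\ldots,e_r$ of a stratified bundle $M$ is \emph{triangular} if for
each $j$ the span $M_j$ of $e_1,\ldots,e_j$ is $A$-stable, and the class of
$e_j$ in $M_j/M_{j-1}$ is a weight vector. Here $M_0=0$. We write $\alpha_j$
for the weight of this class.
\end{definition}

By \eqref{eq:line}, a nonzero weight vector spans a subobject of rank $1$. So
Proposition \ref{prop:vectors}, \ref{item:local} and induction on the rank show
that every object of $\Strat(K)$ has a triangular basis.

\begin{lemma}\label{lemma:forms}
Let $e_1,\ldots,e_r$ be a triangular basis of $M\in\Strat(K)$. There are weight
forms $\ell_1,\ldots,\ell_r$ on $M$ such that
\begin{equation}\label{eq:coeff}
\ell_j\bigl(t^{-i}(ge_j+m)\bigr)=g_i\qquad
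\text{for all }i\in\Z,\ g\in K,\ m\in M_{j-1}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:line}, applied in $M_j/M_{j-1}$, the form $ge_j+m\mapsto g_0$ on
$M_j$ has weight $\alpha_j$. Extend it to $M$ by Lemma \ref{lemma:extension}.
\end{proof}

\section{Special bundles and special coverings}\label{sec:special}

\begin{definition}[{\cite[Def.~3.1]{Kindler}}]\label{defn:special}
Let $E\in\Strat(\G_m)$ have rank $r$. A \emph{stable lattice at $\infty$} is an
$A$-stable free $k[t^{-1}]$-submodule $N\subset E$ of rank $r$. If one exists,
$E$ is \emph{regular singular at $\infty$}. A \emph{flag} of $E$ is a
filtration by stratified subbundles with graded pieces of rank $1$. The objects
of $\Strat^{\spc,\infty}(\G_m)$ are the bundles which have both a stable
lattice at $\infty$ and a flag. The corresponding notions at $0$ are defined
with $k[t]$ in place of $k[t^{-1}]$.
\end{definition}

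The same algebra $A$ serves at both points, since the Euler operators of the
coordinate $t^{-1}$ are the functions $\binom{-x}{j}$, which again span $A$. If
$N$ is a stable lattice at $\infty$, then $E/RN$ is a stratified bundle of rank
$0$, so
\begin{equation}\label{eq:union}
E=RN=\bigcup_{i\geq0}t^iN.
\end{equation}

For the rest of this section, $k$ is algebraically closed. A connected finite
\'etale covering of $\G_m$ is \emph{special} (\cite[1.3]{KatzLG}) if it is tame
above $0$ and the group of its Galois closure has a unique $p$-Sylow subgroup.
An arbitrary covering is special if its components are.

\begin{proposition}\label{prop:coverings}
A finite \'etale covering $f:Y\to\G_m$ is special precisely when $f_*\cO_Y$ is
an object of $\Strat^{\spc,0}(\G_m)$.
\end{proposition}

The first step below is a direct proof of the case of
\cite[Thm.~6.1]{KindlerTame} that we need. The second follows
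\cite[Prop.~3.2]{Kindler}.

\begin{proof}
Stable lattices and flags pass to direct sums and, by intersection, to direct
summands. So we may take $Y$ connected. Let $B$ be its coordinate ring.

\emph{Step 1: $B$ is regular singular at $0$ if and only if $f$ is tame above
$0$.} We have $B_K=\prod L$, where $L$ runs through the completed function
fields at the points above $0$. The stratification of $L$ is given by
$\tau=\sum_j\delta^{(j)}T^j:L\to L\ps{T}$, the unique ring homomorphism which
is the identity modulo $T$ and sends $g(t)\in K$ to $g(t(1+T))$. A stable
lattice at $0$ in $B$ spans an $A$-stable $k\ps{t}$-lattice in each $L$.
Conversely, a product of such lattices meets $B$ in a stable lattice at $0$.
Write $L=k\ls{s}$, let $v$ be the $s$-adic valuation, and put $d:=v(t)$. We
must show that $L$ has an $A$-stable $k\ps{t}$-lattice if and only if
$p\nmid d$.

If $p\nmid d$, we can choose $s$ with $s^d=t$. Then $\tau(s)=s(1+T)^{1/d}$, so
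$1,s,\ldots,s^{d-1}$ span an $A$-stable lattice.

Now let $\Lambda\subset L$ be an $A$-stable lattice. All $t^i\Lambda$ are
$A$-stable and $\Lambda$ is commensurable with $k\ps{s}$, so there is a
constant $c$ with $v(\delta^{(j)}y)\geq v(y)-c$ for all $j$ and all $y\in L$.
Thus $\tau$ takes values in $k\ps{s,T}[s^{-1}]$. The $s$-adic order is a
valuation $v$ on this ring, and $v(\tau(y))\geq v(y)-c$. Applying this to all
powers of $y$ gives $v(\tau(y))\geq v(y)$. In particular $\tau(s)=su$ with
$u\in k\ps{s,T}$. Write $t=\lambda s^d+y$ with $\lambda\in k^\times$ and
$v(y)>d$. Comparing the coefficients of $s^d$ in
\[t(1+T)=\tau(t)=\lambda s^du^d+\tau(y)\]
yields $1+T=u(0,T)^d$. Since $1+T$ is not a $p$-th power in $k\ps{T}$, we get
$p\nmid d$.

\emph{Step 2: $B$ has a flag if and only if the group $G$ of the Galois closure
$Z\to\G_m$ has a unique $p$-Sylow subgroup.} The pullback of $B$ to $Z$ is the
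trivial stratified bundle $\cO_Z\otimes_kV$, where $V$ is the faithful
permutation representation of $G$ attached to the set $\Hom_{\G_m}(Z,Y)$. The
stratified bundle $\cO_Z$ is simple with endomorphism ring $k$, so the
subobjects of $\cO_Z\otimes_kV$ are the $\cO_Z\otimes_kW$ with $W\subset V$. By
Galois descent, flags of $B$ correspond to complete $G$-stable flags of $V$.

If $V$ has such a flag, then $G$ is a group of triangular matrices, and its
unipotent elements form a normal $p$-subgroup of index prime to $p$.
Conversely, let $P$ be a normal $p$-Sylow subgroup. Then $G/P$ is the group of
a Galois covering of $\G_m$ of degree prime to $p$, so it is cyclic. The
$P$-invariants of a simple $k[G]$-module form a nonzero submodule. Hence every
simple $k[G]$-module is a module over $k[G/P]$ and has dimension $1$. A
composition series of $V$ is therefore a complete flag.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

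Again $k$ is any field of characteristic $p$. We begin by recovering a special
bundle from its restriction.

\begin{proposition}\label{prop:ff}
If $E\in\Strat^{\spc,\infty}(\G_m)$, then $E=(E_K)^\flat$. Consequently,
restriction is fully faithful on $\Strat^{\spc,\infty}(\G_m)$.
\end{proposition}

\begin{proof}
Let $e_1,\ldots,e_r$ be a basis of $E$ adapted to a flag. By Proposition
\ref{prop:vectors}, \ref{item:global} it is a triangular basis of $E$, and
hence of $M:=E_K$.

We show that $E\subset M^\flat$. Let $\ell$ be a form of weight $\beta$ on $M$,
and let $N\subset E$ be a stable lattice at $\infty$. The exponents of $t$
occurring in the coordinates of elements of $N$ are bounded above, and for each
$j$ at most one integer $i$ satisfies $\alpha_j+i=\beta$. So, after multiplying
$N$ by a high power of $t^{-1}$, we may assume that $N$ lies in the $k$-span of
the $t^ie_j$ with $\alpha_j+i\neq\beta$.

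We check by induction on $j$ that $\ell$ vanishes on $N\cap M_j$. Let
$m\in N\cap M_j$, say $m\in ge_j+M_{j-1}$ with $g\in R$. Choose $a\in A$ which
is $1$ at $\beta$ and $0$ at the finitely many points $\alpha_j+i$ with
$g_i\neq0$. By \eqref{eq:line} we have $am\in N\cap M_{j-1}$, and so
$\ell(m)=\ell(am)=0$. Thus $\ell(N)=0$. By \eqref{eq:union}, every $m\in E$
satisfies $t^{-i}m\in N$ for $i\gg0$. This proves $E\subset M^\flat$.

Next we check by induction on $j$ that $M^\flat\cap M_j\subset E$. Take
$\ell_j$ as in Lemma \ref{lemma:forms}, and let $m\in M^\flat$ lie in
$ge_j+M_{j-1}$, with $g\in K$. Then $g_i=\ell_j(t^{-i}m)$ vanishes for $i\gg0$,
so $ge_j\in E\subset M^\flat$. Hence $m-ge_j\in M^\flat\cap M_{j-1}\subset E$,
and $m\in E$.

Finally, a morphism $\varphi:M\to M'$ in $\Strat(K)$ pulls weight forms back to
weight forms, so $\varphi(M^\flat)\subset(M')^\flat$. If $M=E_K$ and $M'=E'_K$
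with $E$ and $E'$ special, then $\varphi$ therefore restricts to a morphism
$E\to E'$. This is the unique morphism inducing $\varphi$.
\end{proof}

It remains to construct the extension.

\begin{proposition}\label{prop:es}
Every $M\in\Strat(K)$ is isomorphic to $E_K$ for some
$E\in\Strat^{\spc,\infty}(\G_m)$.
\end{proposition}

\begin{proof}
Choose a triangular basis $e_1,\ldots,e_r$ of $M$ and forms
$\ell_1,\ldots,\ell_r$ as in Lemma \ref{lemma:forms}. Define
\[N:=\{m\in M\mid\ell_j(t^{-i}m)=0\text{ for all $j$ and all $i>0$}\}.\]
This is a $k[t^{-1}]$-module. It is $A$-stable, since each
$m\mapsto\ell_j(t^{-i}m)$ is a weight form. To find a basis, we view $N$ as the
common kernel of the $k$-linear maps
\[P_j:M\to tk\ps{t},\qquad P_j(m):=\sum_{i>0}\ell_j(t^{-i}m)\,t^i.\]
By \eqref{eq:coeff},
\begin{equation}\label{eq:P}
P_j(ge_j+m)=\sum_{i>0}g_it^i\qquad\text{for }g\in K,\ m\in M_{j-1}.
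\end{equation}

Fix $s\in\{1,\ldots,r\}$ and start with $v:=e_s$. By \eqref{eq:P}, $P_j(v)=0$
for $j\geq s$. For $j=s-1,\ldots,1$ in turn, replace $v$ by $v-P_j(v)e_j$.
Again by \eqref{eq:P}, this step makes $P_j(v)$ zero and does not change
$P_{j+1}(v),\ldots,P_r(v)$. We end with an element
\[v_s\in N\cap(e_s+M_{s-1}).\]

The elements $v_1,\ldots,v_r$ form a $K$-basis of $M$. They also generate $N$
over $k[t^{-1}]$. Indeed, if $m\in N$ lies in $ge_s+M_{s-1}$, then $P_s(m)=0$
says that $g\in k[t^{-1}]$. So $m-gv_s\in N\cap M_{s-1}$, and we conclude by
induction on $s$.

Now put $E:=\bigoplus_sRv_s=\bigcup_{i\geq0}t^iN$. It is $A$-stable, so it is a
stratified bundle on $\G_m$, and $E_K=M$. It has the stable lattice $N$ at
$\infty$ and the flag $E\cap M_s=\bigoplus_{j\leq s}Rv_j$.
\end{proof}

By Propositions \ref{prop:ff} and \ref{prop:es}, $M^\flat$ is a special bundle
depending functorially on $M$, and the natural maps $(M^\flat)_K\to M$ and
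$E\to(E_K)^\flat$ are isomorphisms. Together with Proposition
\ref{prop:coverings}, this proves Theorem \ref{thm:main}.\qed

\begin{remark}
Discontinuous forms cannot be avoided in Lemma \ref{lemma:forms}. If all
$\ell_j$ are $t$-adically continuous, with $k$ discrete, then the maps
$m\mapsto\bigl(\sum_{i\in\Z}\ell_j(t^{-i}m)t^i\bigr)e_j$ define an isomorphism
$M\cong\bigoplus_jM_j/M_{j-1}$ of stratified bundles, so $M$ is regular
singular. The one-sided series $P_j(m)$ lie in $K$ for arbitrary $\ell_j$, and
the elimination needs nothing more.
\end{remark}

\section{Applications}\label{sec:applications}

We start with the fiber functor.

\begin{proof}[Proof of Corollary \ref{cor:fiber}]
The tensor product of two special bundles is special: the tensor product of two
stable lattices is stable by the Leibniz rule, and two flags give a flag by
lexicographic ordering. The bundle $R$ is special as well. Proposition
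\ref{prop:ff} now gives $K^\flat=R$ and
$(M\otimes_KM')^\flat=M^\flat\otimes_R(M')^\flat$ inside $M\otimes_KM'$, so
$M\mapsto M^\flat$ is a $\otimes$-functor.

Applied to an exact sequence, this functor yields a complex in $\Strat(\G_m)$
whose cohomology modules vanish after tensoring with $K$. They are free, so
they are zero. Finally, a short exact sequence of free $R$-modules stays exact
modulo $t-1$, and this reduction commutes with tensor products.
\end{proof}

The formula for the quasi-inverse also describes special bundles without
reference to flags or lattices.

\begin{proposition}
A stratified bundle $E$ on $\G_m$ lies in $\Strat^{\spc,\infty}(\G_m)$ if and
only if, for every weight form $\ell$ on $E$ and every $m\in E$, one has
$\ell(t^{-i}m)=0$ for $i\gg0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lemma:extension}, the condition says that $E\subset(E_K)^\flat$.
This holds for special $E$ by Proposition \ref{prop:ff}. Conversely, if it
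holds, then $(E_K)^\flat/E$ is a stratified bundle of rank $0$. So $E$ equals
$(E_K)^\flat$, which is special by Theorem \ref{thm:main}.
\end{proof}

\end{document}
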